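\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\begin{document}

\title{Instantaneous Loss of Locality in the Brockett--Wegner Flow:\\
Proof of a Conjecture of Hastings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Brockett--Wegner flow $\partial_tH_t=[H_t,[H_t,N]]$ is used in many-body
physics to make a Hamiltonian commute with the particle number $N$. We show that
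for interacting lattice systems it can fail to have a thermodynamic limit at
every time $t\neq0$, as conjectured by Hastings. In every dimension, we give a
translation-invariant, finite-range perturbation $\Delta$ such that, for almost
every $\varepsilon\in\R$, the flow of $N+\varepsilon\Delta$ at any time $t\neq0$
lies at a distance proportional to the volume from all local Hamiltonians. The
constant of proportionality does not depend on $t$. The result holds for spins
and for fermions. Loss of locality is moreover generic. For almost every
finite-range spin Hamiltonian, the power series of the flow has zero radius of
convergence, already in dimension one, and no stretched-exponential locality
bound holds uniformly in the volume on any neighborhood of $t=0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Non-linear differential equations for operators are a standard tool of many-body
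physics \cite{Kehrein}, but few of their uses there have been justified. The main
example is the flow of Brockett \cite{Brockett} and Wegner \cite{Wegner}, which we
consider in the form
\begin{equation}\label{flow}
\partial_tH_t=[H_t,[H_t,N]]\ ,\qquad H_{t=0}=H_0=H_0^*\ ,
\end{equation}
where $N$ is the particle number operator. For matrices, the solution exists for
all real times, is unitarily equivalent to $H_0$, and converges as $t\to\infty$ to
a matrix commuting with $N$. In applications the system is infinite, and $H_t$ is
treated as a sum of local terms with time-dependent couplings. In this paper we ask
whether the exact solution keeps such a form.

Bach and Bru \cite{BB10} proved global existence for bounded operators, and local
existence for unbounded ones under conditions on iterated commutators. See also
\cite{BR} for Hilbert--Schmidt operators. In quantum field theory, the flow has
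been controlled for \emph{quadratic} Hamiltonians, by Bach and Bru \cite{BB16} for
bosons and by Bru and M\'etraud \cite{BM} for fermions. It then reduces to a
hyperbolic, respectively elliptic, flow on the one-particle space. The elliptic
flow exists for all positive times, while \cite[Section IV.2]{BB16} gives a bosonic
example that blows up. No such reduction is available for interacting systems, and
the well-posedness of \eqref{flow} is singled out in \cite[Section 2.4]{BM} as a
major difficulty of the method.

On a lattice the problem can be posed without any question of domains. The flow
exists in each finite box, and one needs estimates that are uniform in the box.
Hastings \cite{Hastings}, whose work is the closest to ours, proved such estimates
for free fermions. For interacting spins he argued heuristically, by following
selected terms of the power series, that they should fail. He formulated the
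following problems:
\begin{itemize}
\item \emph{Conjecture.} For some translation-invariant local Hamiltonian, the
finite-volume flows do not converge to a translation-invariant Hamiltonian at any
real time $t\neq0$. This may happen even for qubits, with $N$ the total
magnetization and $H_0=N+\varepsilon\Delta$, where $\varepsilon$ is arbitrarily
small.
\item \emph{Question.} Does the power series of the flow have a non-zero radius of
convergence in infinite volume on some lattices, for instance in dimension one?
\end{itemize}
We prove the conjecture, including its second part, and answer the question in the
negative on every lattice $\Z^d$. We also show that almost every finite-range
Hamiltonian loses locality, in a weaker sense, in any neighborhood of $t=0$.

Informally, the mechanism is as follows. Near a diagonal Hamiltonian, the flow
multiplies the matrix element between two configurations by $\e^{-tEq}$, where $E$
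and $q$ are their differences in energy and particle number. If both are of order
$n$ and $tEq<0$, this factor is $\e^{cn^2|t|}$. It overcomes a seed of size
$\e^{-Cn\ln n}$ in a time of order $n^{-1}\ln n$. Two obstacles separate this
picture from a proof. First, the seed may vanish by cancellation. This does happen
when $H_0$ changes $N$ only by $0$ and $\pm q$ for a single $q$, as in
\cite{BB16,BM}. Secondly, the growth must be followed in operator norm far into the
non-linear regime.

We exclude cancellations by an exact formula with positive terms, valid for certain
non-self-adjoint initial data. The resulting lower bound is transferred to almost
all real parameters by potential theory, an idea of Ilyashenko and P\'erez-Marco
from the theory of normal forms \cite{PM}. The non-linear regime is handled by a
maximum principle, the logarithmic convexity method of Agmon and Nirenberg
\cite{AN}, and a splitting of Lyapunov--Perron type. Our model uses a head moving
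along a tape, as in the Feynman--Kitaev construction \cite{KSV}.

The main results are Theorem \ref{main} with Corollary \ref{nolimit}, on the
absence of a thermodynamic limit, and Theorem \ref{generic}, on generic
Hamiltonians. They concern the exact flow with a fixed operator $N$. We make no
claim about truncated flows, or about the variant in which $N$ is replaced by the
diagonal part of $H_t$. Section \ref{results} states the results and applies them
to fermions. Section \ref{technical} contains the technical proofs.

\section{The Brockett--Wegner Flow on the Lattice}\label{results}

\subsection{Notation and Preliminary Definitions}

Fix $d\geq1$ and attach to each site of $\Z^d$ a space $\C^2$ with basis
$|0\rangle,|1\rangle$. The Pauli matrices at $x$ are
$\sigma^1_x,\sigma^2_x,\sigma^3_x$. We set
$\sigma_x^\pm\doteq(\sigma^1_x\pm i\sigma^2_x)/2$, with
$\sigma^+=|1\rangle\langle0|$, and
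$\hat n_x\doteq\sigma_x^+\sigma_x^-=(1+\sigma_x^3)/2$. For a finite set $X$,
$\mathcal U_X$ is the algebra of operators supported in $X$, and $\mathcal U$ is
the norm completion of the union of these algebras. The operator norm is
$\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$.

Let $\Lambda_L\doteq(\Z/L\Z)^d$, identified with a box around the origin, and let
$V\doteq L^d$. The translations of the torus are denoted by $\tau_x$. The product
basis vectors are called \emph{configurations}. For a self-adjoint local observable
$\phi$ and large $L$, set
\[
N\doteq\sum_{x\in\Lambda_L}\hat n_x\ ,\qquad
H_L^\phi\doteq\sum_{x\in\Lambda_L}\tau_x(\phi)\ .
\]
The \emph{flow of $\phi$} is the solution $(H_{L,t})_{t\in\R}$ to \eqref{flow} with
initial value $H^\phi_L$. It equals $U_{L,t}H_L^\phi U_{L,t}^*$, where the
translation-invariant unitaries $U_{L,t}$ solve
$\partial_tU_{L,t}=[N,H_{L,t}]U_{L,t}$ with $U_{L,0}=\mathbf 1$.

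We write $\delta A\doteq[N,A]$, so that \eqref{flow} reads
$\partial_tH_t=[\delta H_t,H_t]$. An operator has \emph{charge} $q$ if
$\delta A=qA$. Every matrix is the sum of its components $A_q$ of charge $q\in\Z$,
and $\|A_q\|\leq\|A\|$. The Taylor series of the flow is $\sum_kt^kP_k(H_0)$, where
\begin{equation}\label{Pk}
P_0(H)\doteq H\ ,\qquad
(k+1)P_{k+1}(H)\doteq\sum_{j=0}^k[\delta P_j(H),P_{k-j}(H)]\ .
\end{equation}
Thus $P_k$ is a homogeneous polynomial of degree $k+1$, defined on all complex
matrices.

For $R\in\mathbb N$, let $\mathcal L_{L,R}$ be the set of sums
$\sum_{x\in\Lambda_L}g_x$ in which $g_x$ is supported within distance $R$ of $x$
and $\|g_x\|\leq R$. Translation invariance is not required.

\subsection{Absence of a Thermodynamic Limit}\label{model}

Consider the binary words $\mathsf h\doteq11100$ (the \emph{head}) and
$\mathsf w\doteq01000$ (the \emph{wall}), together with four \emph{letters}
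$\alpha$ and their images $\alpha'$:
\[
\begin{array}{c|cccc}
 &\mathsf s&\mathsf c&\mathsf p_+&\mathsf p_-\\ \hline
\alpha &00000&10000&10100&11000\\
\alpha'&10010&01010&11000&10100\\ \hline
\text{change in the number of }1\text{'s}&2&1&0&0\\
\text{change in the number of pairs }11&0&0&1&-1
\end{array}
\]
Words are read in the first lattice direction $\mathbf e_1$. Define
\begin{equation}\label{Delta}
\Delta\doteq D+K\ ,\quad
D\doteq\sum_x\hat n_x\hat n_{x+\mathbf e_1}\ ,\quad
K\doteq\sum_x\sum_\alpha\tau_x\big(|\alpha'\mathsf h\rangle\langle\mathsf h\alpha|
+|\mathsf h\alpha\rangle\langle\alpha'\mathsf h|\big)\ ,
\end{equation}
where each term of $K$ acts on ten consecutive sites. Let $\phi_\varepsilon$ be the
corresponding local observable, so that
$H_L^{\phi_\varepsilon}=N+\varepsilon\Delta$.

\begin{theorem}[Instantaneous loss of locality]\label{main}
There is a set $\mathcal E\subseteq\R$ of Hausdorff dimension zero with the
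following property. For every $\varepsilon\in\R\setminus\mathcal E$ there is
$\kappa>0$ such that, in every dimension $d$, the flow starting from
$N+\varepsilon\Delta$ satisfies
\begin{equation}\label{extensive}
\liminf_{L\to\infty}L^{-d}\dist\left(H_{L,t},\mathcal L_{L,R}\right)\geq\kappa\ ,
\qquad t\in\R\setminus\{0\},\ R\in\mathbb N\ .
\end{equation}
\end{theorem}

\begin{proof}
See Section \ref{proofmain}, which relies on Sections
\ref{elementary}--\ref{instability}.
\end{proof}

The left-hand side of \eqref{extensive} vanishes at $t=0$ for large $R$, so it has
a jump there. The conjecture in \cite{Hastings} does not specify a topology. The
theorem rules out convergence of the energy observables, convergence of the
generators of the dynamics, and Lieb--Robinson bounds for the flow with any rate of
decay:

\begin{corollary}[Hastings' conjecture]\label{nolimit}
Let $\varepsilon\notin\mathcal E$ and $t\neq0$. Along every sequence $L\to\infty$
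the following holds.
\begin{enumerate}
\item[(i)] One cannot write $H_{L,t}=\sum_x\tau_x(\psi_L)+o(L^d)$ in operator norm
with $\psi_L\in\mathcal U_{\Lambda_L}$ convergent in $\mathcal U$.
\item[(ii)] At least one of the sequences $[H_{L,t},\sigma_0^j]$, $j=1,2,3$, does
not converge in $\mathcal U$.
\item[(iii)] For every $R$,
$\ \liminf_L\dist\big(U_{L,t}\phi_\varepsilon U_{L,t}^*,\,
\mathcal U_{[-R,R]^d}\big)\geq\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), approximate $\lim\psi_L$ within $\kappa/2$ by a local observable. This
contradicts \eqref{extensive}. Assertion (iii) follows from \eqref{extensive} and
$H_{L,t}=\sum_x\tau_x(U_{L,t}\phi_\varepsilon U^*_{L,t})$.

For (ii), let $E_x$ be the normalized partial trace at $x$. Then
$(1-E_x)A=\frac14\sum_j\sigma^j_x[\sigma^j_x,A]$. If the three commutators
converge, there is a local $g$ with $\|(1-E_0)H_{L,t}-g\|\leq\kappa/2$ for large
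$L$. Order the sites and let $E_{<x}\doteq\prod_{y<x}E_y$. Then
\[
H_{L,t}=2^{-V}\mathrm{tr}(H_{L,0})\mathbf 1+\sum_xE_{<x}(1-E_x)H_{L,t}\ .
\]
The maps $E_{<x}$ are contractions that do not enlarge supports. Replacing
$(1-E_x)H_{L,t}$ by $\tau_x(g)$ therefore contradicts \eqref{extensive}.
\end{proof}

\begin{remark}
Hastings uses $\sum_x\sigma^3_x=2N-V$ in place of $N$. The corresponding flow of
$\sum_x\sigma_x^3+2\varepsilon\Delta$ is $2H_{L,4t}-V$, so the two settings are
equivalent. The coefficient of each fixed non-trivial product of Pauli matrices in
$H_{L,t}$ stays bounded, because the Hilbert--Schmidt norm is conserved. These
coefficients thus always converge along a subsequence. By \eqref{extensive}, this
formal convergence cannot be improved to an approximation of $H_{L,t}$, up to
$o(L^d)$, by a summable interaction.
\end{remark}

\subsection{Generic Hamiltonians}

Call the flow of $\phi$ \emph{uniformly local} on an interval $I$ if there are
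$\alpha\in(0,1]$ and $C<\infty$ such that, for all large $L$ and all $t\in I$,
\begin{equation}\label{local}
H_{L,t}=\sum_{X\subseteq\Lambda_L}\Phi_{L,t}(X)\ ,\quad
\Phi_{L,t}(X)\in\mathcal U_X\ ,\quad
\sup_x\sum_{X\ni x}\e^{|X|^\alpha}\|\Phi_{L,t}(X)\|\leq C\ .
\end{equation}
This is implied by the same bound with any exponential or stretched-exponential
weight in the diameter of $X$.

Let $\mathcal V$ be any finite-dimensional real space of self-adjoint local
observables containing
\begin{equation}\label{four}
\sigma_0^1\ ,\qquad\sum_{j=1}^d\sigma^1_0\sigma^1_{\mathbf e_j}\ ,\qquad
\sum_{j=1}^d\sigma^2_0\sigma^2_{\mathbf e_j}\ ,\qquad
\sum_{j=1}^d\big(\sigma^2_0\sigma^3_{\mathbf e_j}
+\sigma^3_0\sigma^2_{\mathbf e_j}\big)\ .
\end{equation}
For example, $\mathcal V$ may describe all nearest-neighbor Hamiltonians, or all
Hamiltonians of a given range. One may also restrict either class to the
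observables commuting with the spin flip $\Theta\doteq\prod_x\sigma^1_x$. By
\eqref{Pk}, for fixed $k$ and large $L$,
\[
Z_k(\phi)\doteq[P_k(H_L^\phi),\hat n_0]
\]
is a local observable independent of $L$. Hence $\sum_kt^kZ_k(\phi)$ is the power
series of $[H_t,\hat n_0]$ in infinite volume.

\begin{theorem}[Generic divergence and loss of locality]\label{generic}
For Lebesgue-almost every $\phi\in\mathcal V$ the following holds.
\begin{enumerate}
\item[(i)] The power series has zero radius of convergence. More precisely,
\[
\limsup_{k\to\infty}\frac{(\ln k)^2}{k}\,\|Z_k(\phi)\|^{1/k}>0\ .
\]
\item[(ii)] There is no $T>0$ such that the flow of $\phi$ is uniformly local on
$[-T,T]$.
\item[(iii)] If all elements of $\mathcal V$ commute with $\Theta$, there is no
$T>0$ such that the flow of $\phi$ is uniformly local on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Proposition \ref{growth}, in which $k(n)=\lceil n\ln n\rceil$. For (i),
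apply it with $L$ so large, for each $n$, that
$Z_{k(n)}(\phi)=[P_{k(n)}(H_L^\phi),\hat n_0]$ on $\mathcal V$. Since
$\hat n_0\omega=\omega$ and $\hat n_0\Omega=0$, the matrix element appearing there
is at most $\|Z_{k(n)}(\phi)\|$ in modulus. Moreover $k/(\ln k)^2\sim n/\ln n$.

For (ii), apply the proposition with $n=\lfloor V/2\rfloor$. For almost every
$\phi$ there are $c>0$ and infinitely many $L$ with
$\|P_{k}(H_L^\phi)\|\geq(cV/\ln V)^{k}$, where $k=k(n)\leq V\ln V$. By Proposition
\ref{regular}, this is incompatible with uniform locality on $[-T,T]$.

Finally, $\Theta N\Theta=V-N$. In case (iii) we thus have
$\Theta H_{L,t}\Theta=H_{L,-t}$, and (ii) applies.
\end{proof}

The flow of $-\phi$ is $-H_{L,-t}$. Without any symmetry, (ii) therefore says that
the forward flow loses uniform locality immediately for at least one of $\phi$ and
$-\phi$. We do not know whether it does so for both, nor whether one can take
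$\mathcal E=\{0\}$ in Theorem \ref{main}. Some exceptional set is needed in Theorem
\ref{generic}:

\begin{proposition}[Locality for a single charge]\label{single}
If $\phi$ has only the charges $0$ and $\pm q$ for one $q\in\mathbb N$, then its
flow is uniformly local on $[-T,T]$ for some $T>0$.
\end{proposition}

\begin{proof}
See Section \ref{toda}.
\end{proof}

\subsection{Application to Lattice Fermions}

Consider the fermionic Fock space over $\ell^2(\Lambda_L)\otimes\C^2$, with
annihilation operators $a_{x\uparrow},a_{x\downarrow}$ and particle number operator
$N_{\mathrm f}$. The quadratic Hamiltonians of \cite{BM} have only the charges $0$
and $\pm2$. The next result shows that a weak finite-range interaction with the
charges $0,\pm2,\pm4$ can destroy the flow in infinite volume.

Express $\Delta$ through the matrix units $\sigma^\pm_x$ and
$\sigma^\pm_x\sigma_x^\mp$. Let $\Delta_{\mathrm f}$ result from replacing
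$\sigma_x^+$ by $a^*_{x\uparrow}a^*_{x\downarrow}$ and $\sigma_x^-$ by the adjoint.
This operator is self-adjoint, even, translation invariant and of finite range.

\begin{corollary}[Absence of a thermodynamic limit -- Fermions]
For $\varepsilon\notin\mathcal E$, the solution to
$\partial_tH_t=[H_t,[H_t,N_{\mathrm f}]]$ with
$H_0=N_{\mathrm f}+2\varepsilon\Delta_{\mathrm f}$ satisfies \eqref{extensive},
where $\mathcal L_{L,R}$ is now defined with the local CAR algebras.
\end{corollary}

\begin{proof}
The subspace in which every site is empty or doubly occupied is a copy of the spin
space. It is invariant under $N_{\mathrm f}$ and $H_0$, which restrict to $2N$ and
$2(N+\varepsilon\Delta)$. The flow thus restricts to $2H_{L,4t}$. Compression to
this subspace maps local operators to local spin operators, without increasing
norms or supports. Theorem \ref{main} concludes the proof.
\end{proof}

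\section{Technical Results on the Flow}\label{technical}

\subsection{Elementary Properties}\label{elementary}

All Hilbert spaces below are finite dimensional, and $N$ is self-adjoint with
integer spectrum. We use the following consequences of \eqref{Pk} and of uniqueness
for ordinary differential equations.
\begin{itemize}
\item The flow restricts to every subspace invariant under $H_0$ and $N$. It is
constant there if the two restrictions commute.
\item If $H_0$ and $N$ are sums of operators acting on different tensor factors,
then $H_t$ is the sum of the corresponding flows. Additive constants play no role.
\item If $H_t$ is a solution and $c\in\R$, then so is $cH_{ct}$.
\item If $G$ is invertible and commutes with $N$, then
$P_k(G^{-1}HG)=G^{-1}P_k(H)G$.
\end{itemize}

Write a Schwartz function as $f(q)=\int\check f(\theta)\e^{iq\theta}\dd\theta$.
Then $f(\delta)A=\int\check f(\theta)\e^{i\theta N}A\e^{-i\theta N}\dd\theta$,
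whence
\begin{align}
\|f(\delta)A\|&\leq\|\check f\|_{L^1}\|A\|\ ,\label{M1}\\
\|f(\delta)[H,A]-[H,f(\delta)A]\|&\leq
2\|\theta\check f\|_{L^1}\|\delta H\|\,\|A\|\ .\label{M2}
\end{align}
The number $\|\check f\|_{L^1}$ is invariant under translations and dilations of
$f$, and is at most $C\|f\|_{H^1}$. In particular $\e^{-z\delta^2}$ is a
contraction for $z>0$, and
\begin{equation}\label{heat}
\|\e^{-z\delta^2}A\|+|z|^{1/2}\|\delta\e^{-z\delta^2}A\|\leq C\|A\|\ ,\qquad
|\arg z|\leq\pi/4\ .
\end{equation}
If the spectrum of $N$ lies in $[0,n]$, then $\delta$ has norm at most $n$ for both
$\|\cdot\|$ and $\|\cdot\|_2$.

\subsection{Growth of the Taylor Coefficients}

\begin{lemma}[Absence of cancellations]\label{positive}
Let $N$ be diagonal, and let $b,a,c$ be matrices with non-negative entries and
charges $0,1,2$, respectively. Let $\Omega$ be a basis vector with
$N\Omega=b\Omega=a\Omega=0$. Then, entry by entry,
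\[
(-1)^kk!\ \partial_\eta P_k(b+a+\eta c)\big|_{\eta=0}\,\Omega\ \geq\
\big((b+a)(N-1)\big)^kc\,\Omega\ \geq\ 0\ .
\]
\end{lemma}

\begin{proof}
At $\eta=0$ the solution is $b+a_t$ with $a_t\doteq\e^{-tb}a\e^{tb}$. Its
derivative $Y_t$ with respect to $\eta$ solves
\[
\partial_tY_t=[\delta Y_t,b+a_t]+[a_t,Y_t]\ ,\qquad Y_0=c\ .
\]
Since $a_t\Omega=0$, the vector $\psi_t\doteq Y_t\Omega$ satisfies
$\partial_t\psi_t=-(b+a_t)N\psi_t+a_t\psi_t$. Hence $\e^{tb}\psi_t$ solves an
autonomous equation, and
\[
\psi_t=\e^{-tb}\,\e^{-t(b+a)(N-1)}c\,\Omega\ .
\]
The subspace $\{N\geq2\}$ contains $c\,\Omega$ and is invariant under $a$ and $b$.
So all terms of the Leibniz formula for $(-\partial_t)^k\psi_t$ at $t=0$ have
non-negative entries.
\end{proof}

From now on, $k(n)\doteq\lceil n\ln n\rceil$. Since $k!\leq k^k$ and
$n^n\leq\e^{k(n)}$, for each $B>0$ there is $c_B>0$ such that, for large $n$,
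\begin{equation}\label{count}
\frac{2^{-n}}{k!}\big(n(n-1)\big)^{k-Bn}\geq\Big(\frac{c_B\,n}{\ln n}\Big)^{k}\ ,
\qquad k=k(n)\ .
\end{equation}
The next lemma is the potential-theoretic step, in the spirit of \cite{PM}.

\begin{lemma}[Small values of polynomials]\label{poly}
Let $p_j$ be complex polynomials on $\R^m$ of degree at most $k_j+1$, where
$k_j\to\infty$. Assume that each $p_j$ has a coefficient of modulus at least
$c^{k_j}$, for some fixed $c>0$. Then the set $\{x:|p_j(x)|^{1/k_j}\to0\}$ is
Lebesgue null. If $m=1$, it has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Dividing $p_j$ by its largest coefficient can only enlarge the set, so assume that
this coefficient is $1$. Let $\mu$ be a compactly supported probability measure on
$\R$ such that $\mu(I)\leq C|I|^s$ for some $s>0$ and all intervals $I$. Then
\[
\inf_{\zeta\in\C}\int\ln\frac{|x-\zeta|}{1+|\zeta|}\dd\mu(x)\geq-C_\mu>-\infty\ .
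\]
Any coefficient $\beta$ of $p(x)=\beta_0\prod_i(x-\zeta_i)$ satisfies
$|\beta|\leq|\beta_0|\prod_i(1+|\zeta_i|)$. Therefore
$\int\ln|p|\dd\mu\geq\ln|\beta|-C_\mu\deg p$. Applying this to each variable in
turn gives $\int k_j^{-1}\ln|p_j|\dd\mu^{\otimes m}\geq-2mC_\mu$. The integrands
are uniformly bounded from above. By Fatou's lemma, their upper limit is finite
$\mu^{\otimes m}$-almost everywhere.

Normalized Lebesgue measure on large intervals gives the first assertion. The
second follows from Frostman's lemma \cite[Theorem 8.8]{Mattila}, by which every
Borel subset of $\R$ of positive dimension carries such a measure $\mu$.
\end{proof}

\begin{proposition}[Generic growth]\label{growth}
Consider a sequence of pairs $(n,L)$ with $n\to\infty$ and $2n\leq L^d$. Let
$\Omega$ be the empty configuration. There are configurations $\omega=\omega(n,L)$,
with the origin occupied, such that for almost every $\phi\in\mathcal V$,
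\[
\limsup\ \frac{\ln n}{n}\,
\big|\langle\omega,P_{k(n)}(H_L^\phi)\Omega\rangle\big|^{1/k(n)}>0\ .
\]
\end{proposition}

\begin{proof}
Let $k=k(n)$. Summing over ordered pairs of neighbors, define
\[
b\doteq\sum\sigma_x^+\sigma_y^-\ ,\qquad a\doteq\sum\hat n_x\sigma_y^+\ ,\qquad
c\doteq\tfrac12\sum\sigma_x^+\sigma_y^+\ .
\]
Lemma \ref{positive} applies to these matrices. Choose a self-avoiding path
$x_1,\dots,x_{2n}$ in $\Lambda_L$ and divide it into the $n$ pairs
$\{x_{2i-1},x_{2i}\}$. One term of $c$ creates particles at $x_2$ and $x_3$. Use
$b$ to move the second particle to $x_4$, use $a$ to create one at $x_5$, and
continue in this way. After $2n-4$ steps each pair holds exactly one particle. At
every later step, $b(N-1)$ offers $n$ moves inside the pairs, each of weight $n-1$.
These moves lead to at most $2^n$ configurations. By \eqref{count}, one of them,
say $\omega$, satisfies
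\begin{equation}\label{lower}
\big|\partial_\eta\langle\omega,P_k(b+a+\eta c)\Omega\rangle\big|_{\eta=0}
\geq\frac{2^{-n}}{k!}\big(n(n-1)\big)^{k-2n}
\geq\Big(\frac{c_2\,n}{\ln n}\Big)^k .
\end{equation}
By translation invariance we may assume that the origin is occupied in $\omega$.

For $z,\eta\in\C$, put
$H(z,\eta)\doteq b+z(a+\Theta a\Theta)+z^2\eta(c+\Theta c\Theta)$. With the same
sums as above,
\begin{gather*}
b=\tfrac14\sum(\sigma^1_x\sigma^1_y+\sigma^2_x\sigma^2_y)\ ,\qquad
c+\Theta c\Theta=\tfrac14\sum(\sigma^1_x\sigma^1_y-\sigma^2_x\sigma^2_y)\ ,\\
a+\Theta a\Theta=\tfrac12\sum(\sigma^1_y+i\sigma^3_x\sigma^2_y)\ .
\end{gather*}
By \eqref{four}, for $|z|=|\eta|=1$ we have $H(z,\eta)=H_L^\phi$ with $\phi$ in a
fixed bounded subset of the complexification of $\mathcal V$. Moreover
\[
z^{-N}H(z,\eta)z^N=b+a+\eta c+z^2\,\Theta a\Theta+z^4\eta\,\Theta c\Theta\ .
\]
The derivative in \eqref{lower} is thus the coefficient of $z^n\eta$ in
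$\langle\omega,P_k(H(z,\eta))\Omega\rangle$. By Cauchy's inequality, the polynomial
\[
p(\phi)\doteq(n^{-1}\ln n)^k\langle\omega,P_k(H_L^\phi)\Omega\rangle
\]
has modulus at least $c_2^k$ somewhere in that bounded set. It has degree $k+1$ and
at most $(k+2)^{\dim\mathcal V}$ monomials. So one of its coefficients has modulus
at least $\tilde c^{\,k}$, with $\tilde c>0$ fixed, and Lemma \ref{poly} applies.
\end{proof}

\subsection{Non-Linear Instability}\label{instability}

If $H_s=w(s)-N$ solves \eqref{flow}, then $w$ solves the backward heat equation
\begin{equation}\label{back}
\partial_sw=\delta^2w+[\delta w,w]\ ,\qquad w=w^*\ .
\end{equation}
We show that if the Taylor coefficients of $w$ are large, then $w$ quickly becomes
comparable to $N$ in norm, and remains at least that large.

\begin{lemma}[Maximum principle]\label{maximum}
For every solution to \eqref{back}, the function $s\mapsto\|w(s)\|$ is
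non-decreasing.
\end{lemma}

\begin{proof}
For $h>0$, the matrix $U\doteq\exp(-h\,\delta w(s))$ is unitary, and
$w(s-h)=\e^{-h\delta^2}(Uw(s)U^*)+O(h^2)$, locally uniformly in $s$. Hence
$\|w(s-h)\|\leq\|w(s)\|+O(h^2)$.
\end{proof}

Given $M\geq1$ and $n\in\mathbb N$, we call a solution to \eqref{back}
\emph{$(M,n)$-admissible} if the Hilbert space has dimension at most $Mn$, the
spectrum of $N$ lies in $\{0,\dots,n\}$, $\|w(0)\|\leq M$, and $w(0)$ has only
charges $|q|\leq2$.

\begin{proposition}[From order one to order $n$]\label{escape}
Let $M,A\geq1$ and $T\doteq An^{-1}\ln n$. There is $\kappa_0=\kappa_0(M,A)>0$ such
that, for all large $n$ and every $(M,n)$-admissible solution,
\[
\|w(2T)\|\leq\kappa_0n\quad\Longrightarrow\quad\|w(T)\|\leq M+2\ .
\]
\end{proposition}

\begin{proof}
Constants $C$ depend only on $M$ and $A$. The number $\kappa_0\in(0,1/2)$ is chosen
at the end, and $n$ is large. Let $Q\doteq n/(64A)$, so that $8QT=\frac18\ln n$.
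Let $\Pi$ be the projection onto the charges $|q|\leq Q$, and set
$r\doteq\e^{-3Q^2T}$. Note that $Q^2T$ is a positive multiple of $n\ln n$.

\step{1} We construct a bounded approximate solution. Let $v$ solve
\[
\partial_sv=\delta^2v+\Pi[\delta v,v]\ ,\qquad v(0)=w(0)\ ,
\]
so that $v=\Pi v$. The norms $|v|_\rho\doteq\sum_q\e^{\rho|q|}\|v_q\|$,
$\rho\geq0$, are submultiplicative. Take $\rho=\rho(s)\doteq8QT-2Qs$, which is at
least $4QT\geq1$ on $[0,2T]$. For almost every $s$,
\[
\frac{\mathrm d}{\mathrm ds}|v|_{\rho}\leq
\big(-2Q+Q+2|v|_\rho\big)\,|\delta v|_\rho\ .
\]
Initially $|v|_\rho\leq5Mn^{1/4}<Q/2$. So $v$ exists on $[0,2T]$ and obeys the same
bound there. Since $q^2\leq\e^{|q|}$, we get
$\|\partial_sv\|\leq|v|_\rho+2|v|_\rho^2\leq Cn^{1/2}$. On $[0,2T]$ it follows that
\[
\|v\|\leq M+1\ ,\qquad
\|(1-\Pi)[\delta v,v]\|_2\leq\sqrt{Mn}\ \e^{-4Q^2T}\,2Q\,|v|_\rho^2\leq r\ .
\]
The difference $u\doteq w-v$ satisfies $u(0)=0$ and $\partial_su=\delta^2u+F$,
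where $F=[\delta u,w]+[\delta v,u]+(1-\Pi)[\delta v,v]$. Hence
\begin{equation}\label{F}
\|F\|\leq Cn(1+\|u\|)\|u\|+r\ ,\qquad\|F\|_2\leq Cn(1+\|u\|)\|u\|_2+r\ .
\end{equation}
Suppose now that $\|w(T)\|>M+2$. There is then a first time $s_0\leq T$ with
$\|u(s_0)\|=1$.

\step{2} We show that $u(s_0)$ is concentrated on high charges:
\begin{equation}\label{high}
\|\Pi u(s_0)\|_2\leq Cn^{-1/2}\ .
\end{equation}
Let $s_1$ be the last time before $s_0$ at which $\|u\|_2=r$. On $[s_1,s_0]$ we
have $\|F\|_2\leq Cn\|u\|_2$. Put $g\doteq\ln\|u\|_2$ and
$\Gamma\doteq\|\delta u\|_2^2/\|u\|_2^2$. Since $\delta$ is self-adjoint for the
Hilbert--Schmidt scalar product, $|g'-\Gamma|\leq Cn$ and
\[
\Gamma'=\frac{2\|(\delta^2-\Gamma)u\|_2^2
+2\,\mathrm{Re}\langle(\delta^2-\Gamma)u,F\rangle}{\|u\|_2^2}
\geq-\frac{\|F\|_2^2}{2\|u\|_2^2}\geq-Cn^2\ .
\]
Thus $g'$ differs from a non-decreasing function by at most $Cn\ln n=o(Q^2)$. The
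mean of $g'$ on $[s_1,s_0]$ is at least $T^{-1}\ln(1/r)=3Q^2$. Its mean on any
final subinterval $[s,s_0]$ is therefore at least $2Q^2$. As
$\|u(s_0)\|_2\leq\sqrt{Mn}$, this gives
\[
\|u(s)\|_2\leq\sqrt{Mn}\ \e^{-2Q^2(s_0-s)}\ ,\qquad s\in[s_1,s_0]\ .
\]
Duhamel's formula now yields \eqref{high}:
\[
\|\Pi u(s_0)\|_2\leq\e^{Q^2T}r
+Cn\int_{s_1}^{s_0}\e^{Q^2(s_0-s)}\|u(s)\|_2\dd s
\leq\e^{-2Q^2T}+Cn^{3/2}Q^{-2}\ .
\]

\step{3} Suppose in addition that $\|w(2T)\|\leq\kappa_0n$. We derive a
contradiction. Put $y\doteq\max\{1,\|u\|\}$. By Lemma \ref{maximum} and \eqref{F},
we have $y\leq2\kappa_0n\leq n$ and $\|F\|\leq Cny^2$ on $[0,2T]$. Let
$\lambda\doteq\frac45Q^2$, let $s_*$ maximize $\e^{-\lambda s}y(s)$ on $[s_0,2T]$,
and set $y_*\doteq y(s_*)$. Then
\begin{equation}\label{max}
y(s)\leq y_*\e^{\lambda(s-s_*)}\quad\text{on }[s_0,2T]\ ,\qquad
\e^{\lambda(s_*-s_0)}\leq y_*\leq n\ .
\end{equation}
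In particular $y_*=\|u(s_*)\|$ and $s_*\leq T+\lambda^{-1}\ln n\leq3T/2$.

Fix $\chi_\pm\in C_c^\infty(\R)$ with $\chi_-+\chi_+=1$ on $[-64A,64A]$, where
$\chi_-$ is supported in $\{x^2<1\}$ and $\chi_+$ in $\{x^2>9/10\}$. The maps
$\Pi_\pm\doteq\chi_\pm(\delta/Q)$ add up to the identity, and $\Pi_-=\Pi_-\Pi$. The
functions $\chi_-(x)\e^{\tau(x^2-1)}$ and $\chi_+(x)\e^{-\tau(x^2-9/10)}$ are
bounded in $H^1$ uniformly in $\tau\geq0$. By \eqref{M1}, for any matrix $Y$ and
$s\geq0$,
\[
\|\Pi_-\e^{s\delta^2}Y\|\leq C\e^{Q^2s}\|Y\|\ ,\qquad
\|\Pi_+\e^{-s\delta^2}Y\|\leq C\e^{-\frac9{10}Q^2s}\|Y\|\ .
\]
Solve for $\Pi_-u$ forward from $s_0$. By \eqref{high} and \eqref{max},
\begin{align*}
\|\Pi_-u(s_*)\|&\leq Cn^{-1/2}\e^{Q^2(s_*-s_0)}
+Cny_*^2\int_{s_0}^{s_*}\e^{(Q^2-2\lambda)(s_*-s)}\dd s\\
&\leq Cn^{-1/2}y_*^{5/4}+Cn^{-1}y_*^2\ \leq\ C(n^{-1/4}+\kappa_0)\,y_*\ .
\end{align*}
Solve for $\Pi_+u$ backward from $2T$, using
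$y(s)^2\leq2\kappa_0n\,y_*\e^{\lambda(s-s_*)}$:
\[
\|\Pi_+u(s_*)\|\leq Cn\,\e^{-\frac9{20}Q^2T}
+C\kappa_0n^2y_*\int_{s_*}^{2T}\e^{-\frac1{10}Q^2(s-s_*)}\dd s
\leq C(n^{-1}+\kappa_0)\,y_*\ .
\]
Adding the two bounds gives $1\leq C(n^{-1/4}+\kappa_0)$. This is false for small
$\kappa_0$ and large $n$.
\end{proof}

\begin{corollary}[Analyticity in the absence of growth]\label{analytic}
In the setting of Proposition \ref{escape}, assume that $n$ is large and
$\|w(2T)\|\leq\kappa_0n$. Then, with $C$ depending only on $M$,
\[
\frac1{k!}\|\partial_s^kw(0)\|\leq C\Big(\frac{2n}{A\ln n}\Big)^k\ ,\qquad
k\in\mathbb N\ .
\]
\end{corollary}

\begin{proof}
On the sector $\{0<|z|<2T,\ |\arg z|<\pi/4\}$, consider the equation
\[
f(z)=\e^{-z\delta^2}w(T)
-\int_0^z\e^{-(z-\zeta)\delta^2}[\delta f(\zeta),f(\zeta)]\dd\zeta\ ,
\]
the integral being taken along the segment. We solve it among holomorphic functions
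with the norm $\sup_z(\|f(z)\|+|z|^{1/2}\|\delta f(z)\|)$. By \eqref{heat} and
Proposition \ref{escape}, the first term has norm at most $C(M+2)$. The bilinear
map defined by the integral has norm at most $C\sqrt T$, which tends to zero. The
contraction principle gives a solution bounded in terms of $M$ alone. For real $z$
it equals $w(T-z)$, by uniqueness for \eqref{back}. The sector contains the disc
$|z-T|\leq T/2$, and Cauchy's inequality concludes the proof.
\end{proof}

\subsection{From One Unstable Segment to the Whole Lattice}\label{proofmain}

We return to the model \eqref{Delta}. All words of Section \ref{model} end with
$0$, and only $\mathsf h$ contains $111$. On a concatenation of such words and
zeros, a term of $K$ can therefore act only on a head together with an adjacent
word. The map $\alpha\mapsto\alpha'$ is injective, and $\mathsf w$ belongs neither
to its domain nor to its range.

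Fix $m\in\Z$ and $n\geq3$. Let $\alpha_1\cdots\alpha_\ell$ be the letter
$\mathsf s$ followed by $n-2$ copies of the string
$(\mathsf p_{\mathrm{sgn}\,m})^{|m|}\,\mathsf c$. Thus $\ell=1+(n-2)(|m|+1)$. The
configurations
\[
e_j\doteq\mathsf w\,\alpha_1'\cdots\alpha_j'\,\mathsf h\,
\alpha_{j+1}\cdots\alpha_\ell\,\mathsf w\ ,\qquad j=0,\dots,\ell\ ,
\]
live on a \emph{segment} of $5(\ell+3)$ sites. Their span $\mathcal K$ is invariant
under $N$, $D$ and $K$. On $\mathcal K$ we have $K=S+S^*$, where $Se_j=e_{j+1}$ and
$Se_\ell=0$. Subtract constants so that $Ne_0=De_0=0$. By the table, $N$ increases
by $2$ at the first step and by $0$ or $1$ at later steps. Furthermore
\begin{equation}\label{slope}
Ne_\ell=n\,e_\ell\ ,\qquad\|D-mN\|\leq2|m|\ .
\end{equation}
Let $h_t$ be the flow on $\mathcal K$ starting from
$h_0\doteq N+\varepsilon(D+S+S^*)$.

\begin{proposition}[Instability of long segments]\label{segment}
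For each $m\in\Z$ there is a set $\mathcal E_m\subseteq\R$ of Hausdorff dimension
zero with the following property. Let $\varepsilon\notin\mathcal E_m$ and
$\gamma\doteq1+\varepsilon m\neq0$. Then there is $\kappa_1>0$ such that
\[
\limsup_{n\to\infty}n^{-1}\|h_t-h_0\|\geq\kappa_1\qquad\text{whenever }\gamma t<0\ .
\]
\end{proposition}

\begin{proof}
Let $k=k(n)$ and
\[
p_n(\varepsilon)\doteq(n^{-1}\ln n)^k\langle e_\ell,P_k(h_0)e_0\rangle\ .
\]
Conjugation by the map $e_j\mapsto\varepsilon^je_j$ turns $h_0$ into
$N+S+\varepsilon D+\varepsilon^2S^*$. The coefficient of $\varepsilon^\ell$ in
$p_n$ is therefore $(n^{-1}\ln n)^k\langle e_\ell,P_k(N+S)e_0\rangle$.

Decompose $N+S=b+a+c$ according to the charges $0,1,2$. Then
$c=|e_1\rangle\langle e_0|$ and $be_0=ae_0=0$. Conjugation by a rescaling of $e_0$
shows that $\langle e_\ell,P_k(b+a+\eta c)e_0\rangle$ is proportional to $\eta$.
Apply Lemma \ref{positive}, and keep only the term that moves from $e_1$ to
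$e_\ell$ in $\ell-1$ steps and then stays there. For large $n$ we obtain
\[
k!\,|\langle e_\ell,P_k(N+S)e_0\rangle|\geq\big(n(n-1)\big)^{k-\ell}\ .
\]
By \eqref{count} and Lemma \ref{poly}, the set
$\mathcal E_m\doteq\{\varepsilon:|p_n(\varepsilon)|^{1/k(n)}\to0\}$ has dimension
zero. For $\varepsilon\notin\mathcal E_m$, there are $c_*>0$ and infinitely many
$n$ with
\begin{equation}\label{big}
\|P_{k}(h_0)\|\geq(c_*n/\ln n)^{k}\ .
\end{equation}

The function $w(s)\doteq N-\gamma^{-1}h_{-s/\gamma}$ solves \eqref{back}, with
\[
w(0)=-\varepsilon\gamma^{-1}(D-mN+S+S^*)\ .
\]
By \eqref{slope}, it is $(M,n)$-admissible for some $M$ independent of $n$. Its
$k$-th Taylor coefficient has norm $|\gamma|^{-k-1}\|P_k(h_0)\|$. Choose
$A\doteq\max\{1,4|\gamma|/c_*\}$. For all large $n$ satisfying \eqref{big}, the
conclusion of Corollary \ref{analytic} fails. Hence $\|w(2T)\|>\kappa_0n$ for these
$n$. If $\gamma t<0$, then $-\gamma t\geq2T$ for large $n$, and Lemma \ref{maximum}
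gives
\[
\|h_t-h_0\|=|\gamma|\,\|w(-\gamma t)-w(0)\|\geq|\gamma|(\kappa_0n-M)\ .
\]
So $\kappa_1\doteq|\gamma|\kappa_0$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal E\doteq\{0\}\cup\bigcup_m\mathcal E_m$, a set of dimension zero, and
let $\varepsilon\notin\mathcal E$. Choose $m$, depending only on $\varepsilon$ and
the sign of $t$, such that $(1+\varepsilon m)t<0$.

\step{1} Fix $n$. Fill each line of $\Lambda_L$ in direction $\mathbf e_1$ with as
many segments as possible, and put zeros on the remaining sites. The number $J$ of
segments satisfies $J/V\to1/(5(\ell+3))$ as $L\to\infty$. Let $\mathcal S$ be the
set of configurations obtained by choosing the position of the head in each
segment, and let $\mathrm P$ project onto their span $\mathcal K^{\otimes J}$. This
space is invariant under $N$ and $\Delta$. On it, $H_{L,t}-H_{L,0}$ is the sum of
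$J$ copies of the self-adjoint operator $h_t-h_0$, acting on different factors.
Hence
\begin{equation}\label{copies}
\|\mathrm P(H_{L,t}-H_{L,0})\mathrm P\|=J\,\|h_t-h_0\|\ .
\end{equation}

\step{2} Let $G\in\mathcal L_{L,R}$ and $\mathfrak e\doteq\|H_{L,t}-G\|$. Then
$G'\doteq G-H_{L,0}$ is a sum of local terms of bounded range and norm. Below,
$C_R$ depends on $R,d,\varepsilon$, but not on $n$, $L$ or $G$. We claim that
\begin{equation}\label{PGP}
\|\mathrm PG'\mathrm P\|\leq\mathfrak e+C_RJ\ .
\end{equation}
For $\omega\in\mathcal S$, let $\omega^\circ$ result from replacing every head by a
wall. Then $K\omega^\circ=0$, so $\omega^\circ$ is a common eigenvector of $N$ and
$H_{L,0}$. Therefore $H_{L,t}\omega^\circ=H_{L,0}\omega^\circ$, and
$|\langle\omega^\circ,G'\omega^\circ\rangle|\leq\mathfrak e$. Since $\omega$ and
$\omega^\circ$ differ on at most $5J$ sites, we get
$|\langle\omega,G'\omega\rangle|\leq\mathfrak e+C_RJ$. This bounds the diagonal
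part of $\mathrm PG'\mathrm P$.

Any other configuration in $\mathcal S$ differs from $\omega$ on a site of one of
the heads of $\omega$. At most $C_RJ$ local terms of $G'$ meet these sites. So in
each row and each column of $\mathrm PG'\mathrm P$, the moduli of the off-diagonal
entries sum to at most $C_RJ$. The Schur test gives \eqref{PGP}.

\step{3} By \eqref{copies} and \eqref{PGP},
$J\|h_t-h_0\|\leq2\mathfrak e+C_RJ$. Thus, for every $n$,
\[
\liminf_{L\to\infty}V^{-1}\dist(H_{L,t},\mathcal L_{L,R})
\geq\frac{\|h_t-h_0\|-C_R}{10(\ell+3)}\ .
\]
By Proposition \ref{segment}, the upper limit of the right-hand side as
$n\to\infty$ is at least $\kappa_1/(10(|m|+1))$. Let $\kappa$ be the smaller of the
two values obtained for the two signs of $t$.
\end{proof}

\subsection{Time Regularity of Uniformly Local Flows}

This section proves the upper bound used in Theorem \ref{generic} (ii). We write
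$H^{(j)}_t\doteq\partial_t^jH_{L,t}$, and $V$ is always large.

\begin{lemma}[A priori bounds]\label{apriori}
Assume \eqref{local} on $[-T,T]$. There are $C,s\geq1$, independent of $L$, such
that for $|t|\leq T$,
\[
\|H_{L,t}\|+\|\delta H_{L,t}\|\leq CV\ ,\qquad
\|H_t^{(j)}\|\leq V(Cj)^{sj}\ ,\quad j\in\mathbb N\ .
\]
\end{lemma}

\begin{proof}
The first bound follows from $\|H_{L,t}\|=\|H_{L,0}\|$ and from
$\|\delta A\|\leq|X|\,\|A\|$ for $A\in\mathcal U_X$. By induction, $H_t^{(j)}$ is a
sum of $j!$ iterated commutators with $p=2j+1$ entries, each equal to $H_{L,t}$ or
$N$. Expand each entry as in \eqref{local}. A term with supports $X_1,\dots,X_p$
vanishes unless their intersection graph is connected. Otherwise its norm is at
most $2^p$ times the product of the norms.

We sum over the $p^{p-2}$ possible spanning trees, rooted at $1$, and then over the
supports, starting from the leaves. A vertex with $c_i$ children acquires the factor
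$|X_i|^{c_i}\leq(p/\alpha)^{c_i/\alpha}\e^{|X_i|^\alpha}$, and the root acquires an
extra factor $V$. Since $\sum_ic_i=p-1$, we obtain
$\|H_t^{(j)}\|\leq V\,j!\,(Cp)^p(p/\alpha)^{p/\alpha}$.
\end{proof}

The principal part of the linearized flow is $-\mathcal A$, where
$\mathcal Au\doteq[H,\delta u]$. Its norm can be of order $V^2$. The next lemma
shows that a time derivative nevertheless costs only a factor $V$, up to
logarithms. Here $\|u\|_\infty\doteq\sup_t\|u(t)\|$.

\begin{lemma}[An elliptic estimate in time]\label{elliptic}
Let $H=H^*$ satisfy $\|H\|+\|\delta H\|\leq MV$. There is $C=C(M)$ such that every
smooth, compactly supported matrix-valued function $u$ on $\R$ satisfies
\[
\|u'\|_\infty\leq C(\ln V)^4\big(\|u'+\mathcal Au\|_\infty+V\|u\|_\infty\big)\ .
\]
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$.

\step{1} We prove that, for a suitable $C_1$ and every matrix $Y$,
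\begin{equation}\label{resolvent}
|\xi|\,\|Y\|\leq C\ln V\,\|(i\xi+\mathcal A)Y\|\ ,\qquad
\xi\in\R,\quad|\xi|\geq\lambda_0\doteq C_1V\ln V\ .
\end{equation}
Put $f\doteq i\xi Y+\delta[H,Y]=(i\xi+\mathcal A)Y+[\delta H,Y]$. For
$\vartheta>1$ close to $1$, let
\[
\varrho(x)\doteq(x^{-1}-1)\,\zeta\Big(\frac{x-1}{\vartheta-1}\Big)\ .
\]
By scaling, $\|\check\varrho\|_{L^1}=O(\vartheta-1)$. Fix $\vartheta$ so that this
norm is at most $1/2$. Choose $\chi\in C_c^\infty((\vartheta^{-1},\vartheta))$ with
$\sum_{j\in\Z}\chi(\vartheta^{-j}x)=1$ for $x>0$. Then $Y$ is the sum of its
component $Y_0$ of charge zero and of $O(\ln V)$ pieces $Z=\chi(\delta/p)Y$, where
$p=\pm\vartheta^j$. Since $f_0=i\xi Y_0$, we have $|\xi|\,\|Y_0\|\leq\|f\|$.

For a piece $Z$, set $W\doteq\delta Z/p$. Then $Z-W=\varrho(\delta/p)W$, so
$\|Z-W\|\leq\|W\|/2$. Apply $\chi(\delta/p)$ to $f$, and use \eqref{M2} for the
function $q\mapsto q\chi(q/p)$. The constant in \eqref{M2} for this function does
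not depend on $p$. We get
\[
\|i\xi Z+p[H,W]\|\leq C(\|f\|+V\|Y\|)\ .
\]
The map $ip[H,\cdot]$ generates a group of isometries, so
$\|i\xi W+p[H,W]\|\geq|\xi|\,\|W\|$. The left-hand side above is thus at least
$|\xi|\,\|W\|/2\geq|\xi|\,\|Z\|/3$. Summing over the pieces gives
\[
|\xi|\,\|Y\|\leq C\ln V\,\big(\|(i\xi+\mathcal A)Y\|+V\|Y\|\big)\ .
\]
This implies \eqref{resolvent} if $C_1$ is large.

\step{2} Let $F\doteq u'+\mathcal Au$ and $\lambda_j\doteq2^j\lambda_0$. Let $S_j$
be the Fourier multiplier $\zeta(\xi/\lambda_j)$ in the time variable, and let
$j_*=O(\ln V)$ be the first index with $\lambda_{j_*}\geq V^3$. For the low
frequencies, $\|S_0u'\|_\infty\leq C\lambda_0\|u\|_\infty$.

The function $(S_{j+1}-S_j)u'$ is obtained from $F$ by the multiplier
\[
\big(\zeta(\xi/\lambda_{j+1})-\zeta(\xi/\lambda_j)\big)\,i\xi\,(i\xi+\mathcal A)^{-1}\ ,
\]
which is supported in $\lambda_j\leq|\xi|\leq4\lambda_j$. By \eqref{resolvent}, its
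derivatives of order $l\leq2$ are bounded by $C(\ln V)^3\lambda_j^{-l}$. Its kernel
is therefore bounded by $C(\ln V)^3\lambda_j/(1+\lambda_j^2t^2)$, and
$\|(S_{j+1}-S_j)u'\|_\infty\leq C(\ln V)^3\|F\|_\infty$.

Finally, $\|(1-S_{j_*})u\|_\infty\leq CV^{-3}\|u'\|_\infty$ and
$\|\mathcal A\|\leq2MV^2$. Hence
\[
\|(1-S_{j_*})u'\|_\infty\leq C\|F\|_\infty+CV^{-1}\|u'\|_\infty\ .
\]
We add these bounds and absorb the last term.
\end{proof}

\begin{proposition}[Taylor coefficients of uniformly local flows]\label{regular}
If the flow of $\phi$ is uniformly local on $[-T,T]$, there are $\beta>0$ and $C$
such that, for large $L$,
\[
\|P_k(H_L^\phi)\|\leq CV^\beta\,V^{(1-\beta)k}\ ,\qquad1\leq k\leq V\ln V\ .
\]
\end{proposition}

\begin{proof}
Let $h\doteq V^{-1}(\ln V)^{-2}$ and
$m_k\doteq\sup\{\|H^{(k)}_t\|:|t|\leq T-kh\}$. For the relevant $k$ we have
$(k+1)h<T$. Differentiating the flow $k\geq1$ times gives
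\[
\partial_tH_t^{(k)}=[\delta H_t^{(k)},H_{L,t}]+[\delta H_{L,t},H_t^{(k)}]
+\sum_{j=1}^{k-1}\binom kj[\delta H_t^{(j)},H_t^{(k-j)}]\ .
\]
For $|t_0|\leq T-(k+1)h$, apply Lemma \ref{elliptic} with $H=H_{L,t_0}$ and
$u(t)=\zeta(2(t-t_0)/h)H^{(k)}_t$. Then $u'(t_0)=H_{t_0}^{(k+1)}$. By Lemma
\ref{apriori}, $\|H_{L,t}-H\|\leq CVh$ on the support of $u$. Therefore
\[
\|u'+\mathcal Au\|_\infty\leq C(h^{-1}+hV^2+V)\,m_k
+2V\sum_{j=1}^{k-1}\binom kjm_jm_{k-j}\ .
\]
Take $s$ from Lemma \ref{apriori}, and set $\beta\doteq1/(20s)$ and
$d_j\doteq m_j/(j!\,V^{(1-\beta)j})$. We have shown that
\begin{equation}\label{recursion}
(k+1)\,d_{k+1}\leq C(\ln V)^6\,V^\beta\Big(d_k+\sum_{j=1}^{k-1}d_jd_{k-j}\Big)\ .
\end{equation}

Let $k_0\doteq\lceil V^{4\beta}\rceil$, so that $(Ck_0)^s\leq V^{1/4}$. Lemma
\ref{apriori} gives $d_1\leq CV^\beta$ and $d_j\leq V^{1-7j/10}$ for
$2\leq j\leq k_0$. The partial sums $\Sigma_k\doteq d_1+\dots+d_k$ thus satisfy
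$\Sigma_{k_0}\leq CV^\beta$. Summing \eqref{recursion} from $k_0$ to $k$ yields
\[
\Sigma_{k+1}\leq\Sigma_{k_0}+C(\ln V)^6\,V^{-3\beta}\,(\Sigma_k+\Sigma_k^2)\ .
\]
If $\Sigma_k\leq\Sigma_{k_0}+1$, the last term is at most
$C(\ln V)^6V^{-\beta}\leq1$. By induction, $d_k\leq\Sigma_{k_0}+1\leq CV^\beta$ for
all $k\leq V\ln V$. Since $\|P_k(H^\phi_L)\|\leq m_k/k!$, the assertion follows.
\end{proof}

\subsection{The Flow with a Single Charge}\label{toda}

With a single charge, \eqref{flow} is a block version of the Toda flow, compare
\cite{Bloch}. The factor $\delta$ then stays bounded, and a standard argument of
Cauchy--Kovalevskaya type applies.

\begin{proof}[Proof of Proposition \ref{single}]
For translation-invariant families $\Phi=(\Phi(X))_{X\subseteq\Lambda_L}$ with
$\Phi(X)\in\mathcal U_X$, define
\[
\|\Phi\|_\rho\doteq\sum_{X\ni0}\e^{\rho|X|}\|\Phi(X)\|\ ,\qquad
[\Phi,\Psi](Z)\doteq\sum_{X\cup Y=Z,\ X\cap Y\neq\emptyset}[\Phi(X),\Psi(Y)]\ .
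\]
Distinguishing the cases $0\in X$ and $0\in Y$ gives
$\|[\Phi,\Psi]\|_\rho\leq2\,\partial_\rho(\|\Phi\|_\rho\|\Psi\|_\rho)$. Let
$\Phi^0,\Phi^\pm$ solve
\[
\partial_t\Phi^0=2q[\Phi^+,\Phi^-]\ ,\qquad
\partial_t\Phi^\pm=\pm q[\Phi^\pm,\Phi^0]\ ,
\]
starting from the translates of the components of $\phi$ of charges $0,\pm q$.
These equations preserve the charges, so $\sum_X(\Phi^0+\Phi^++\Phi^-)(X)$ solves
\eqref{flow}. The function
$y(t,\rho)\doteq\|\Phi^0\|_\rho+\|\Phi^+\|_\rho+\|\Phi^-\|_\rho$ satisfies
$|\partial_ty|\leq4q\,y\,\partial_\rho y$. Choose $y_0>y(0,2)$ independent of $L$.
Then $y(t,2-5qy_0|t|)$ is non-increasing in $|t|$ for
$|t|\leq T\doteq1/(5qy_0)$. This gives \eqref{local} with $\alpha=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for
solutions of differential equations in a Hilbert space, \emph{Comm. Pure Appl.
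Math.} \textbf{20} (1967), 207--229.

\bibitem{BB10} V. Bach and J.-B. Bru, Rigorous foundations of the Brockett--Wegner
flow for operators, \emph{J. Evol. Equ.} \textbf{10} (2010), 425--442.

\bibitem{BB16} V. Bach and J.-B. Bru, Diagonalizing quadratic bosonic operators by
non-autonomous flow equations, \emph{Mem. Amer. Math. Soc.} \textbf{240} (2016);
arXiv:1608.05591.

\bibitem{Bloch} A. M. Bloch, Steepest descent, linear programming and Hamiltonian
flows, \emph{Contemp. Math.} \textbf{114} (1990), 77--88.

\bibitem{BR} B. Boutin and N. Raymond, Some remarks about flows of Hilbert--Schmidt
operators, arXiv:1511.07406.

\bibitem{Brockett} R. W. Brockett, Dynamical systems that sort lists, diagonalize
matrices, and solve linear programming problems, \emph{Linear Algebra Appl.}
\textbf{146} (1991), 79--91.

\bibitem{BM} J.-B. Bru and N. M\'etraud, Non-linear operator-valued elliptic flows
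with application to quantum field theory, arXiv preprint (2023).

\bibitem{Hastings} M. B. Hastings, On Lieb--Robinson bounds for the double bracket
flow, in \emph{The Physics and Mathematics of Elliott Lieb}, EMS Press, 2022;
arXiv:2201.07141.

\bibitem{Kehrein} S. Kehrein, \emph{The Flow Equation Approach to Many-Particle
Systems}, Springer, 2006.

\bibitem{KSV} A. Yu. Kitaev, A. H. Shen and M. N. Vyalyi, \emph{Classical and
Quantum Computation}, Amer. Math. Soc., 2002.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean
Spaces}, Cambridge Univ. Press, 1995.

\bibitem{PM} R. P\'erez-Marco, Convergence or generic divergence of the Birkhoff
normal form, \emph{Ann. of Math.} \textbf{157} (2003), 557--574.

\bibitem{Wegner} F. Wegner, Flow-equations for Hamiltonians, \emph{Ann. Phys.
(Leipzig)} \textbf{3} (1994), 77--91.

\end{thebibliography}
\end{document}
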